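\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Iligne}{Iligne}
\newcommand{\T}{\mathcal T}
\newcommand{\bc}{\mathbf c}

\title{Tangent and Secant $q$-derivative Polynomials\\
by Cutting Alternating Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foata and Han expanded the $n$-th $q$-derivatives of the $q$-tangent and
the two $q$-secants as sums over $t$-permutations, once by the inverse
major index and once by the number of inversions. All six expansions are
obtained here from one decomposition, with no induction on~$n$: keep the
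$n$ highest letters of an alternating word and shrink each run of the
remaining letters to a point. The result is a $t$-permutation. The sum
over the values of the kept letters produces the inverse major index,
together with a denominator that the $n$-th $q$-derivative cancels. The
relation between the two families of coefficients, and their generating
functions, are also derived.
\end{abstract}

\begin{center}
{\bf Summary}\par\smallskip
{\small
\begin{tabular}{rl}
1.& Introduction\\
2.& Alternating words and $q$-trigonometric functions\\
3.& Cutting a word into a $t$-permutation\\
4.& Proof of Theorems 1.1 and 1.2\\
5.& Proof of Theorem 1.3\\
6.& Proof of Theorems 1.4 and 1.5\\
7.& Specializations\\
  & References
\end{tabular}}
\end{center}

\section{Introduction}

Every derivative of $\tan u$ is a polynomial in $\tan u$, and every
derivative of $\sec u$ is such a polynomial times $\sec u$. Knuth and
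Buckholtz \cite{KB67} used these \emph{derivative polynomials} to
tabulate the tangent and secant numbers. Hoffman \cite{Ho95,Ho99} found
their generating functions and related them to snakes. Foata and Han
\cite{FH12} then proved multivariable $q$-analogs, in five theorems. Our
purpose is to give a short direct proof of these five theorems. We state
them first, and then compare the method with earlier work.

\medskip\noindent
1.1. \emph{The $q$-series.}\quad
All series lie in $\mathbb Z[[q,u]]$. Put
$(t;q)_n:=\prod_{i=0}^{n-1}(1-tq^i)$ and $h_n:=u^n/(q;q)_n$. Jackson's
$q$-sine and $q$-cosine \cite{Ja04} are
$\sin_q(u):=\sum_{j\ge0}(-1)^jh_{2j+1}$ and
$\cos_q(u):=\sum_{j\ge0}(-1)^jh_{2j}$. Let
\[
\tan_q(u):=\frac{\sin_q(u)}{\cos_q(u)},\quad
\sec_q(u):=\frac1{\cos_q(u)},\quad
\Sec_q(u):=\frac1{\sum_{j\ge0}(-1)^jq^{j(2j-1)}h_{2j}}.
\]
The shift operator and the $q$-derivative are
\[
Qf(u):=f(qu),\qquad D_qf(u):=\frac{f(u)-f(qu)}u .
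\]

\medskip\noindent
1.2. \emph{The $t$-permutations and their statistics.}\quad
A word $y_1y_2\cdots y_N$ of integers is \emph{rising alternating} if
$y_1<y_2>y_3<\cdots$, and \emph{falling alternating} if
$y_1>y_2<y_3>\cdots$. A \emph{$t$-permutation} of order $n$ is a rising
alternating word of odd length that contains each of $1,\dots,n$ once,
all its other letters being~$0$. Its zeros occupy odd positions, and they
split it as
\[
w=w_0\,0\,w_1\,0\cdots0\,w_m .
\]
For $m\ge1$ the alternation of $w$ means exactly that $w_0$ is rising
alternating of even length, $w_1,\dots,w_{m-1}$ are falling alternating
of odd length, and $w_m$ is falling alternating of even length. This is
therefore the definition of \cite{FH12}, with zeros in place of commas.
As observed in \cite[\S10.7]{FH12}, this form goes back to Carlitz and
Scoville \cite{CS72}. Let $\T_n$ be the set of $t$-permutations of
order~$n$, and $\T_n^-$ the subset of those ending with~$0$.

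For a permutation $\sigma$, let $\Iligne\sigma$ be the set of all $i$
such that $i+1$ stands to the left of~$i$. Its cardinality is
$\ides\sigma$, and the sum of its elements is $\imaj\sigma$. The number
of inversions is $\inv\sigma$. On a $t$-permutation these statistics are
computed after the zeros have been erased. Let $\T_{n,k,a,b}$ consist of
the $w\in\T_n$ with $\ides w=k$ that have $a$ zeros to the left of the
letter~$1$ and $b$ zeros to its right, and put
$\T^-_{n,k,a,b}:=\T_{n,k,a,b}\cap\T_n^-$.

Write $\Lambda w=(c_0,\dots,c_m)$ for the sequence of the lengths of
$w_0,\dots,w_m$. Let $\Theta_n:=\Lambda(\T_n)$ (the
\emph{$t$-compositions}) and $\Theta_n^-:=\Lambda(\T_n^-)$. Their subsets
of sequences with $m+1$ parts are $\Theta_{n,m}$ and $\Theta^-_{n,m}$.
For $\bc=(c_0,\dots,c_m)$ put $\bc^-:=(c_0,\dots,c_{m-1})$,
$\rho\,\bc:=(c_m,\dots,c_0)$ and
\[
\tan_q(q^{\bc}u):=\prod_{j=1}^m\tan_q(q^{c_0+\cdots+c_{j-1}}u).
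\]
The three families of polynomials under study are
\begin{gather*}
A_{n,k,a,b}(q):=\sum_{w\in\T_{n,k,a,b}}q^{\imaj w},\qquad
B_{n,k,a,b}(q):=\sum_{w\in\T^-_{n,k,a,b+1}}q^{\imaj w},\\
A_{n,\bc}(q):=\sum_{w\in\T_n,\ \Lambda w=\bc}q^{\inv w}.
\end{gather*}

\medskip\noindent
1.3. \emph{The main results.}\quad
The following theorems are due to Foata and Han, and carry the same
numbers as in \cite{FH12}. In the first four, $n\ge1$.

\begin{theorem}
With the sum taken over $0\le k\le n-1$ and $a+b\le n+1$,
\begin{equation}\label{A}
D_q^n\tan_q(u)=\sum_{k,a,b}A_{n,k,a,b}(q)\,
\tan_q(q^{k+1}u)^b\,\tan_q(q^ku)^a .
\end{equation}
\end{theorem}

\begin{theorem}
With the sums taken over $0\le k\le n-1$ and $a+b\le n$,
\begin{align}
D_q^n\sec_q(u)&=\sum_{k,a,b}B_{n,k,a,b}(q)\,
\tan_q(q^{k+1}u)^b\sec_q(q^{k+1}u)\tan_q(q^ku)^a,\label{B}\\
D_q^n\Sec_q(u)&=\sum_{k,a,b}q^{\binom n2}B_{n,n-1-k,b,a}(q^{-1})
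\notag\\
&\qquad\qquad\times
\tan_q(q^{k+1}u)^b\Sec_q(q^ku)\tan_q(q^ku)^a.\label{C}
\end{align}
\end{theorem}

\begin{theorem}
The same derivatives have the expansions
\begin{align}
D_q^n\tan_q(u)&=\sum_{\bc\in\Theta_n}A_{n,\bc}(q)\tan_q(q^{\bc}u),
\label{D}\\
D_q^n\sec_q(u)&=\sum_{\bc\in\Theta_n^-}A_{n,\bc}(q)
\tan_q(q^{\bc^-}u)\sec_q(q^nu),\label{E}\\
D_q^n\Sec_q(u)&=\sum_{\bc\in\Theta_n^-}q^{\binom n2}A_{n,\bc}(q^{-1})
\tan_q(q^{\rho(\bc^-)}u)\Sec_q(u).\label{F}
\end{align}
\end{theorem}

\begin{theorem}
For each $m\ge0$,
\begin{align*}
\sum_{k\ge0,\ a+b=m}A_{n,k,a,b}(q)
&=\sum_{\bc\in\Theta_{n,m}}A_{n,\bc}(q),\\
\sum_{k\ge0,\ a+b=m}B_{n,k,a,b}(q)
&=\sum_{\bc\in\Theta^-_{n,m+1}}A_{n,\bc}(q).
\end{align*}
\end{theorem}

Let $A_n(x,q)$ and $B_n(x,q)$ be the polynomials whose coefficients of
$x^m$ are these two right-hand sides. For $n=0$ this gives $A_0(x,q)=x$
and $B_0(x,q)=1$.

\begin{theorem}
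These polynomials satisfy
\begin{align*}
\sum_{n\ge0}A_n(x,q)\frac{u^n}{(q;q)_n}
&=\tan_q(u)+\frac{x\sec_q(u)\Sec_q(u)}{1-x\tan_q(u)},\\
\sum_{n\ge0}B_n(x,q)\frac{u^n}{(q;q)_n}
&=\frac{\sec_q(u)}{1-x\tan_q(u)}.
\end{align*}
\end{theorem}

\noindent
1.4. \emph{The method and earlier work.}\quad
The proofs of Theorems 1.1--1.3 in \cite{FH12} differentiate one step at
a time. Two insertion bijections give a recurrence for each of the three
families of polynomials. The $q$-Leibniz rule is applied to four kinds of
products, and the resulting coefficients are matched with the
recurrences. The series $\Sec_q$ is reached through a change of base
$q\mapsto q^{-1}$, and Theorem~1.4 through Foata's second fundamental
transformation. Han, Ji and Xiong \cite{HJX26} have recently cast the
step-by-step differentiation as a $q$-grammar. They give a new derivation
of Theorem~1.5, and refer to \cite{FH12} for the combinatorial
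expansions. We know of no other proof of Theorems 1.1--1.3.

None of those tools is used below, not even the formulas for the first
derivatives. Theorems 1.1 and 1.2 come from a single cancellation.
Summing over the values of the $n$ highest letters of a word produces the
operator $u^n(qQ;q)_n^{-1}$, and $D_q^n$ is a left inverse of that
operator. Theorem~1.3 comes from the same decomposition, applied to
permutations.

This use of the decomposition is our contribution; the other ingredients
are classical. Lemma~2.1 is the basic computation in the theory of
$P$-partitions of MacMahon and Stanley \cite{St72}; see also
\cite[Lemma~5.2]{GR93}. Alternating words were enumerated by Carlitz
\cite{Ca73}, and tied to $q$-tangents and $q$-secants in \cite{Pr00} and
\cite{FH11}. For Proposition~2.2 see also \cite{St10} and
\cite[\S5.4.2]{GK95}. For $q=1$, reading a derivative as the setting
aside of some labels is a standard idea, and Josuat-Verg\`es \cite{Jo10}
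treats the derivative polynomials by the combinatorial theory of
differential equations. The factorization in Section~6 is the one used
for ``inv'' in \cite[\S9]{FH12}. The only result we quote without proof
is MacMahon's formula for the $q$-multinomial coefficient.

\section{Alternating words and $q$-trigonometric functions}

Consider the ordered alphabet $X:=\{u>qu>q^2u>\cdots\}$. The
\emph{pattern} of a word over $X$, or of a word of distinct integers, is
the permutation obtained by numbering its letters from the lowest to the
highest, equal letters being numbered from left to right. For such a
word, the terms ``lower,'' ``higher,'' ``descent'' and ``alternating''
always refer to its pattern.

\begin{lemma}
Let $\sigma$ be a permutation of order $n\ge1$. For a word over $X$ with
pattern $\sigma$, let $q^{v_i}u$ be the letter numbered~$i$. Then, summing
over all such words,
\begin{equation}\label{P}
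\sum q^{v_1+\cdots+v_n}\,t^{v_1}
=\frac{q^{\imaj\sigma}\,t^{\ides\sigma}}{(qt;q)_n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $d_i:=v_i-v_{i+1}$, with $v_{n+1}:=0$. The pattern is $\sigma$ if and
only if $d_i\ge1$ for $i\in\Iligne\sigma$ and $d_i\ge0$ for the
other~$i$. The summand equals $\prod_{i=1}^n(q^it)^{d_i}$, so the sum is
a product of $n$ geometric series.
\end{proof}

We use two weighted \emph{models}:
\begin{itemize}
\item[(W)] the words over $X$, each weighted by the product of its
letters;
\item[(P)] the permutations, a permutation $\sigma$ of order $N$ having
weight $q^{\inv\sigma}h_N$.
\end{itemize}
By \eqref{P} with $t=1$, the words of (W) whose pattern is a given
$\sigma$ of order $N$ have total weight $q^{\imaj\sigma}h_N$.

Both models obey the following \emph{product rule}. Suppose that words
are cut into $r$ consecutive factors, with a set of allowed patterns
prescribed for each factor. Then the generating function for the cut
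words is the product of the generating functions for the factors. In (W)
this is clear. In (P), once the lengths $c_1,\dots,c_r$ and the patterns
of the factors are fixed, it remains to choose their sets of letters
$J_1,\dots,J_r$. The rule is then MacMahon's formula \cite[\S3.4]{An76}:
the ordered partitions $(J_1,\dots,J_r)$ of $\{1,\dots,N\}$ with
$\#J_i=c_i$, counted by the number of pairs $(a,b)\in J_i\times J_j$ with
$i<j$ and $a>b$, have generating polynomial $(q;q)_N/\prod_i(q;q)_{c_i}$.

Say that a word is
\begin{itemize}
\item of \emph{type $\tan_q$} if it is rising alternating of odd length;
\item of \emph{type $\sec_q$} if it is rising alternating of even length;
\item of \emph{type $\Sec_q$} if it is falling alternating of even length.
\end{itemize}
The empty word has the last two types. From now on $f$ stands for any of
these three series.

\begin{proposition}
In both models, the words of type $f$ have generating function $f(u)$,
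and the falling alternating words of odd length have generating function
$\tan_q(u)$.
\end{proposition}

\begin{proof}
In both models the words of length $j$ without descent have total
weight~$h_j$. Let $R_N$ be the total weight of the rising alternating
words of length~$N$. Fix $N\ge1$. For $0\le2i<N$, let $H_i$ be the total
weight of the words of length $N$ with descent set $\{2,4,\dots,2i\}$,
and put $H_{-1}:=0$. The product rule gives $R_{2i}h_{N-2i}=H_i+H_{i-1}$,
according to whether there is a descent at the junction or not. With
$r:=\lfloor(N-1)/2\rfloor$ it follows that
\[
R_N=H_r=\sum_{i=0}^r(-1)^{r-i}R_{2i}\,h_{N-2i}.
\]
Summing over even $N$ gives $\cos_q(u)\sum_iR_{2i}=1$. Summing over odd
$N$ then gives $\sum_iR_{2i+1}=\sec_q(u)\sin_q(u)=\tan_q(u)$.

Exchanging ascents and descents replaces $h_j$ by $q^{\binom j2}h_j$ in
both models. So the falling alternating words give $\Sec_q(u)$ in even
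length, and the same series in both models in odd length. In (P) that
series is $\tan_q(u)$, because reversal followed by complementation
preserves ``inv'' and, in odd length, exchanges rising and falling
permutations.
\end{proof}

\section{Cutting a word into a $t$-permutation}

Fix $f$ and $n\ge1$, and let $y$ be a word of length at least $n$ in
either model. Call its $n$ highest letters \emph{large} and the others
\emph{small}. A \emph{run} is a maximal nonempty factor made of small
letters. If $f=\sec_q$ (resp.\ $f=\Sec_q$), the longest suffix (resp.\
prefix) made of small letters counts as a run even when it is empty; we
call it the \emph{special} run. Number the large letters $1,\dots,n$ from
the lowest to the highest, and replace each run by a single~$0$. The
resulting word $w$ is the \emph{skeleton} of~$y$. For each zero $z$
of~$w$, let $y_z$ be the run that it replaces.

Let $\T_n^f$ be $\T_n$ if $f=\tan_q$. If $f=\sec_q$ (resp.\ $f=\Sec_q$),
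let it be the set of $w\in\T_n$ whose last (resp.\ first) letter is~$0$,
and call that zero \emph{special}. Put $f_z:=f$ if $z$ is special, and
$f_z:=\tan_q$ for every other zero.

\begin{lemma}
If $y$ is of type $f$, then $w\in\T_n^f$ and each $y_z$ is of type $f_z$.
Conversely, take any $w\in\T_n^f$. Replace its positive letters by
letters having the same pattern, and each zero $z$ by a word of type
$f_z$ whose letters are lower than those $n$ letters. The result is a
word of type $f$ with skeleton $w$, and its runs are the inserted words.
\end{lemma}

\begin{proof}
The letters of an alternating word are valleys and peaks in turn. Type
$\tan_q$ goes from a valley to a valley, type $\sec_q$ from a valley to a
peak, and type $\Sec_q$ from a peak to a valley.

Let $y$ be of type $f$. Where a small letter is adjacent to a large one,
the small letter is a valley and the large one is a peak. So every run
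goes from a valley to a valley, except for the special run, which either
is empty or contains the peak at the extremity of~$y$. Hence $y_z$ is of
type $f_z$. Every large letter adjacent to a run is a peak; for an empty
special run, it is the peak at the extremity of~$y$. Replacing each run
by the valley $0$ therefore gives an alternating word that goes from a
valley to a valley. Thus $w\in\T_n^f$.

Conversely, the zeros of $w\in\T_n^f$ are valleys, and no two of them are
adjacent. A word inserted at $z$ is nonempty unless $z$ is special, and
it presents a valley to each neighboring peak. So the inserted words are
the runs, the alternation is preserved, and the two extremities are those
required for type~$f$.
\end{proof}

\emph{Example.} Take $f=\tan_q$ and $n=4$, and write each letter $q^eu$
as its exponent~$e$. The large letters are in boldface.
\[
\begin{array}{l|ccccccccc}
\text{exponents}&4&2&3&\mathbf0&\mathbf1&\mathbf1&5&\mathbf2&3\\
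\text{pattern}&2&5&3&\mathbf9&\mathbf7&\mathbf8&1&\mathbf6&4\\
\text{skeleton}&&0&&\mathbf4&\mathbf2&\mathbf3&0&\mathbf1&0
\end{array}
\]
The lowest large letter is $q^2u$. The small letters to its left have
exponents at least $2$, and those to its right at least~$3$.

\section{Proof of Theorems 1.1 and 1.2}

Since $D_qu^j=(1-q^j)u^{j-1}$, the operator $D_q^n$ kills the polynomials
in $u$ of degree less than $n$, and sends $u^{n+j}$ to
$(1-q^{j+1})\cdots(1-q^{j+n})u^j$. As $Qu^j=q^ju^j$, we have, for every
series $g$,
\begin{equation}\label{K}
D_q^n\bigl(u^ng(u)\bigr)=(1-qQ)\cdots(1-q^nQ)\,g(u)=(qQ;q)_n\,g(u).
\end{equation}

Work in the model (W). Fix $w\in\T_n^f$, and consider the words of type
$f$ with skeleton~$w$. Let $q^{v_i}u$ be the large letter numbered~$i$.
To be lower than all the large letters is to be lower than the one
numbered~$1$. By the rule for equal letters, this means being at most
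$q^{v_1}u$ on its left, and at most $q^{v_1+1}u$ on its right. Now the
words of type $f_z$ with all letters at most $q^vu$ have generating
function $f_z(q^vu)$, by Proposition~2.2. By Lemma~3.1, once the large
letters are chosen, the runs therefore contribute $Q^{v_1}G_w(u)$, where
\[
G_w(u):=\prod_{z\text{ left of }1}f_z(u)
\prod_{z\text{ right of }1}f_z(qu).
\]
The large letters themselves contribute $u^nq^{v_1+\cdots+v_n}$. Sum over
them by means of \eqref{P} with $t=Q$; the geometric series converge
$q$-adically. Then sum over~$w$. This gives
\[
f(u)=P(u)+u^n\,(qQ;q)_n^{-1}
\sum_{w\in\T_n^f}q^{\imaj w}\,Q^{\ides w}\,G_w(u),
\]
where $P(u)$ counts the words of type $f$ of length less than~$n$.
Applying $D_q^n$ and using \eqref{K}, we obtain
\begin{equation}\label{M}
D_q^nf(u)=\sum_{w\in\T_n^f}q^{\imaj w}\,G_w(q^{\ides w}u).
\end{equation}

For $f=\tan_q$ this is \eqref{A}. For $f=\sec_q$ it is \eqref{B}, the
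special zero being to the right of~$1$. For $f=\Sec_q$, a word $w$ with
$\ides w=k$, with $a+1$ zeros to the left of $1$ and $b$ zeros to its
right, contributes
\[
q^{\imaj w}\Sec_q(q^ku)\tan_q(q^ku)^a\tan_q(q^{k+1}u)^b.
\]
Reversal replaces $\Iligne w$ by its complement in $\{1,\dots,n-1\}$. So
it maps these words bijectively onto $\T^-_{n,n-1-k,b,a+1}$, and changes
$\imaj w$ into $\binom n2-\imaj w$. This gives \eqref{C}.\qed

\section{Proof of Theorem 1.3}

Work in the model (P). As $D_qh_N=h_{N-1}$ for $N\ge1$, Proposition~2.2
gives $D_q^nf(u)=\sum_\sigma q^{\inv\sigma}h_{N-n}$, where $\sigma$
ranges over the permutations of type $f$ of all orders $N\ge n$. By
Lemma~3.1, such a $\sigma$ amounts to its skeleton $w\in\T_n^f$ together
with a permutation $\tau$ of the small letters $1,\dots,N-n$, cut into
factors $\sigma_z$ of types~$f_z$. Let $p(z)$ be the number of positive
letters of $w$ to the left of $z$, and $|\sigma_z|$ the length
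of~$\sigma_z$. Separating the inversions according to whether they
involve two large letters, two small letters, or one of each, we get
\[
\inv\sigma=\inv w+\inv\tau+\sum_zp(z)\,|\sigma_z| .
\]
Sum over $\tau$ by the product rule. The last term replaces $u$ by
$q^{p(z)}u$ in the factor indexed by $z$, so that
\begin{equation}\label{I}
D_q^nf(u)=\sum_{w\in\T_n^f}q^{\inv w}\prod_zf_z(q^{p(z)}u).
\end{equation}

If $\Lambda w=(c_0,\dots,c_m)$, the $j$-th zero has
$p(z)=c_0+\cdots+c_{j-1}$. Hence \eqref{I} is \eqref{D} for $f=\tan_q$.
It is \eqref{E} for $f=\sec_q$, the special zero having $p(z)=n$. For
$f=\Sec_q$, the reversal of $w$ lies in $\T_n^-$ and has
$\binom n2-\inv w$ inversions. If its $t$-composition is
$\bc=(c_0,\dots,c_m,0)$, then $\Lambda w=(0,c_m,\dots,c_0)$, and the
product in \eqref{I} is $\Sec_q(u)\tan_q(q^{\rho(\bc^-)}u)$. This gives
\eqref{F}.\qed

\section{Proof of Theorems 1.4 and 1.5}

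A $t$-permutation with $m\ge1$ zeros is a permutation cut into a factor
of type $\sec_q$, then $m-1$ falling alternating factors of odd length,
then a factor of type $\Sec_q$. Count the words cut in this way in each
model, grouping those of (W) by pattern. The product rule and
Proposition~2.2 give
\[
\sum_{n\ge0}h_n\sum_{\substack{w\in\T_n\\ m\text{ zeros}}}
q^{\operatorname{stat}w}=\sec_q(u)\tan_q(u)^{m-1}\Sec_q(u),
\]
where ``stat'' is ``imaj'' in (W) and ``inv'' in (P). For $m=0$ the sum
is $\tan_q(u)$ in both cases. For $w\in\T_n^-$ the last factor is empty,
so that for $m\ge0$ and for both statistics
\[
\sum_{n\ge0}h_n\sum_{\substack{w\in\T_n^-\\ m+1\text{ zeros}}}
q^{\operatorname{stat}w}=\sec_q(u)\tan_q(u)^m .
\]
The right-hand sides do not depend on the statistic, which proves
Theorem~1.4. Multiplying by $x^m$ and summing over $m$ proves
Theorem~1.5.\qed

\section{Specializations}

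Write $t_j:=\tan_q(q^ju)$. As $\T_1=\{1,\ 010\}$, the case $n=1$ of
\eqref{M} reads
\[
D_q\tan_q(u)=1+t_0t_1,\quad D_q\sec_q(u)=t_0\sec_q(qu),\quad
D_q\Sec_q(u)=\Sec_q(u)\,t_1 .
\]
These are the formulas from which the inductions of \cite{FH12} start.
For $n=2$, each of the two rows of terms below sums to $D_q^2\tan_q(u)$.
\[
\begin{array}{l|cccc}
w\in\T_2&120&021&01020&02010\\ \hline
\text{term in \eqref{M}}&t_1&q\,t_1&t_0t_1^2&q\,t_1^2t_2\\
\text{term in \eqref{I}}&t_2&q\,t_0&t_0t_1t_2&q\,t_0t_1t_2
\end{array}
\]

\end{document}
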